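\documentclass[reqno]{amsart}

\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PB}{\mathbf{P}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Profinite non-rigidity of braid groups]{Profinite non-rigidity of braid groups by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Nyberg-Brodda's theorem that the braid group $\B_n$ fails to be profinitely rigid for every $n \geq 4$, together with his lower bound on its profinite genus. The examples are the subgroups of braids whose exponent sum is divisible by a fixed integer. We tell them apart by counting orbits and crossings, without using any classification of automorphisms or homomorphisms of braid groups.
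\end{abstract}

\maketitle

\noindent Profinite rigidity is the property of being recognisable, among finitely generated residually finite groups, from one's finite quotients. Whether braid groups have this property was an open problem (see \cite{Andrew2026}) until Nyberg-Brodda \cite{NB2026} showed that $\B_n$ does not when $n \geq 4$. His proof, the only earlier one we know of, constructs a family of central extensions and then calls on two outside results. A cancellation theorem of Baumslag \cite{Baumslag1974} shows that the extensions have the same finite quotients. A much deeper theorem of Bell \& Margalit \cite{Bell2006}, that every injective endomorphism of $\B_n$ modulo its center comes from a homeomorphism of the punctured disk, is used to distinguish them. In this note we dispense with both, and prove the full result from textbook facts about braids.

\begin{theorem*}
Let $n \geq 4$. Then $\B_n$ is not profinitely rigid. More precisely, it has $\varphi(n(n-1))/2 \geq 2$ pairwise non-isomorphic subgroups of finite index, each finitely presented, residually finite, and with profinite completion isomorphic to $\widehat{\B}_n$.
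\end{theorem*}

Here $\varphi$ is Euler's function. Our subgroups are isomorphic to the groups of \cite{NB2026}, but placing them inside $\B_n$ makes the comparison of finite quotients almost immediate. The main simplification is that the theorem of Bell \& Margalit is replaced by two counting arguments and a $3 \times 3$ determinant, which treat all $n \geq 4$ at once. Earlier work related to the individual steps is credited in Section~\ref{Sec:remarks}.

\section{}

\noindent We first collect the standard facts that we need; for braids, see \cite[Chapter~9]{FM2012}. Finitely generated groups with the same finite quotients have isomorphic profinite completions \cite{Dixon1982}. The group $\B_n$ is residually finite \cite{Magnus1969}, and has generators $\sigma_1, \dots, \sigma_{n-1}$ with defining relations $\sigma_i\sigma_{i+1}\sigma_i = \sigma_{i+1}\sigma_i\sigma_{i+1}$ and $[\sigma_i,\sigma_j]=1$ for $|i-j|>1$. Its abelianization is given by the exponent sum $e \colon \B_n \to \Z$, $\sigma_i \mapsto 1$. We write $\bar g \in S_n$ for the permutation of a braid $g$. The pure braid group $\PB_n = \{g : \bar g = 1\}$ is the normal closure of $\sigma_1^2$. Conjugation by $\delta = \sigma_1 \cdots \sigma_{n-1}$ takes $\sigma_i$ to $\sigma_{i+1}$ for $i \leq n-2$. The full twist $z = \delta^n$ is central and pure, and any two of its strands have linking number $1$.

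The \emph{crossing matrix} $C(g)$ of a braid records in position $(i,j)$ the signed number of times that strand $i$ crosses over strand $j$; see \cite{BGKN2002}. Algebraically, let $S_n$ act on $n \times n$ integer matrices by $\pi \cdot E_{ij} = E_{\pi(i)\pi(j)}$, where the $E_{ij}$ are the matrix units. Then $C$ is defined by
\begin{equation}\label{Eq:cocycle}
C(\sigma_i) = E_{i,i+1}, \qquad C(gh) = C(g) + \bar g \cdot C(h).
\end{equation}
This respects the defining relations, whose two sides both give $E_{i,i+1} + E_{i,i+2} + E_{i+1,i+2}$, respectively $E_{i,i+1} + E_{j,j+1}$. The entries of $C(g)$ add up to $e(g)$. For $p \in \PB_n$, the matrix $C(p)$ is the symmetric matrix of linking numbers $\lk_{ij}(p)$, $i \neq j$. By \eqref{Eq:cocycle}, each $\lk_{ij} \colon \PB_n \to \Z$ is a homomorphism, and
\begin{equation}\label{Eq:conjugation}
C(gpg^{-1}) = \bar g \cdot C(p) \qquad (g \in \B_n,\ p \in \PB_n).
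\end{equation}

Finally, the quotient of $\PB_3$ by its full twist is a free group. This has the following consequence.

\begin{proposition}\label{Prop:commuting}
Let $n \geq 4$, and put $v = (\lk_{23}, \lk_{24}, \lk_{34}) \colon \PB_n \to \Z^3$. If $p, q \in \PB_n$ commute, then $(1,1,1)$, $v(p)$ and $v(q)$ are linearly dependent.
\end{proposition}

\begin{proof}
The map $v$ factors through the homomorphism $\PB_n \to \PB_3$ that keeps only strands $2,3,4$. Commuting elements of a free group are powers of a common element, so the images of $p$ and $q$ lie in a subgroup of $\PB_3$ generated by the full twist and one other braid. The three vectors therefore lie in a subgroup of $\Z^3$ of rank at most two.
\end{proof}

\section{}

\noindent \textit{Proof of Theorem.} Let $n \geq 4$ and $N = e(z) = n(n-1)$. For an integer $r$ coprime to $N$, put
\[
H_r = \{ g \in \B_n : r \text{ divides } e(g) \}.
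\]
This subgroup has index $|r|$, and $H_1 = \B_n$. Since $r$ and $N$ are coprime,
\begin{equation}\label{Eq:product}
\B_n = H_r \langle z \rangle.
\end{equation}
The Theorem will follow from two lemmas, in which $r$ and $s$ are integers coprime to $N$.

\begin{lemma}\label{Lem:isomorphism}
The groups $H_r$ and $H_s$ are isomorphic exactly when $r \equiv \pm s \pmod N$.
\end{lemma}

\begin{lemma}\label{Lem:quotients}
Every finite quotient of $H_r$ is a quotient of $H_s$.
\end{lemma}

We begin with Lemma~\ref{Lem:isomorphism}. For $k \in \Z$, the homomorphism
\begin{equation}\label{Eq:transvection}
H_r \to H_{r+kN}, \qquad g \mapsto g z^{k e(g)/r},
\end{equation}
is the identity on $\ker e$ and induces an isomorphism $r\Z \to (r+kN)\Z$ of the quotients, so it is an isomorphism. As $H_r = H_{-r}$, the congruence is sufficient.

For necessity, we may assume that $r=1$. Indeed, \eqref{Eq:product} gives $[H_r,H_r] = [\B_n,\B_n] = \ker e$, so $H_{rm}$ is the subgroup generated by the commutators and $m$th powers in $H_r$. Taking $m$ with $rm \equiv 1 \pmod N$, we see that $H_r \cong H_s$ implies $\B_n \cong H_{rm} \cong H_{sm}$. The case $r=1$ then gives $sm \equiv \pm 1$, that is, $s \equiv \pm r \pmod N$.

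So let $\theta \colon \B_n \to H_s$ be an isomorphism. Write $x_i = \theta(\sigma_i)$, and let $\pi_i \in S_n$ be the permutation of $x_i$. The $x_i$ are conjugate and generate $H_s$, so after changing the sign of $s$ if necessary, $e(x_i) = s$ for all $i$. By \eqref{Eq:product}, the $\pi_i$ generate $S_n$. Conjugation by the permutation of $\theta(\delta)$ takes $\pi_i$ to $\pi_{i+1}$ for $i \leq n-2$; we call this \emph{shifting}. We prove that $s \equiv \pm 1 \pmod N$ in three steps.

\medskip

\noindent \textit{Step 1: the group $K = \langle \pi_1, \dots, \pi_{n-2} \rangle$ is not transitive on $\{1, \dots, n\}$.} Let $w = (x_1 \cdots x_{n-2})^{n-1}$. This is the image under $\theta$ of the full twist on the first $n-1$ strands, so it commutes with $x_1, \dots, x_{n-2}$. Suppose that $\bar w$ has $k$ cycles, fixed points included. Define the \emph{weight} of a cycle $O$ to be the sum of the entries of $C(w)$ in the rows indexed by $O$. If $x$ commutes with $w$, then \eqref{Eq:cocycle} gives
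\[
C(x) + \bar x \cdot C(w) = C(w) + \bar w \cdot C(x).
\]
Add up the entries in the rows indexed by $O$. The two terms involving $C(x)$ cancel, since $\bar w$ preserves $O$. Hence the cycles $\bar x^{-1}(O)$ and $O$ have the same weight.

Assume that $K$ is transitive. Then all $k$ cycles have the same length and the same weight, so $k$ divides both $n$ and $e(w) = s(n-1)(n-2)$. Since $s(n-1)$ is coprime to $n$, this forces $k \leq 2$.

The subgroup $A \leq K$ preserving each cycle thus has index at most two. It is abelian, because its elements act on each cycle as powers of $\bar w$. Now $\pi_1, \pi_2 \in K$, as $n \geq 4$, and conjugation by $\pi_1\pi_2$ takes $\pi_1$ to $\pi_2$. They therefore have the same image in $K/A$, so $\pi_1\pi_2$ and $\pi_1^2$ lie in $A$, and
\[
\pi_2^2 = (\pi_1\pi_2)\,\pi_1^2\,(\pi_1\pi_2)^{-1} = \pi_1^2.
\]
By shifting, all the $\pi_i^2$ are equal. Hence $\pi_1^2$ is central in $S_n$, and so trivial. It follows that $\theta$ takes pure braids to pure braids. In particular $w$ is pure, and $k = n > 2$, a contradiction.

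\medskip

\noindent \textit{Step 2: we may assume that $\pi_i = (i \;\; i{+}1)$ for all $i$.} Let $K_j = \langle \pi_1, \dots, \pi_j \rangle$, with $K_0 = 1$, and fix $1 \leq j \leq n-1$. Since $K_{n-1} = S_n$ is transitive and $K$ is not, $\pi_{n-1}$ moves some point out of its $K$-orbit, and hence out of its orbit under $\langle \pi_{n-j}, \dots, \pi_{n-2} \rangle \leq K$. Shifting back, $\pi_j$ moves some point out of its $K_{j-1}$-orbit. Thus $K_j$ has fewer orbits than $K_{j-1}$.

The number of orbits falls from $n$ to $1$ in $n-1$ steps, so it falls by exactly one each time. In particular $\pi_1$ has $n-1$ cycles. The $\pi_i$ are therefore transpositions, and they are distinct since the $K_j$ are. By the defining relations of $\B_n$, two of them share a point precisely when their indices are consecutive, so they are the successive edges of a path on $n$ vertices. Composing $\theta$ with conjugation by a suitable braid, which preserves $H_s$ and $e$, we can make this path $1, 2, \dots, n$. From now on, $\theta(g)$ and $g$ have the same permutation for every $g \in \B_n$.

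\medskip

\noindent \textit{Step 3: the linking numbers of $x_1^2$.} The pure braid $x_1^2$ commutes with $x_1, x_3, \dots, x_{n-1}$, so by \eqref{Eq:conjugation} the matrix $C(x_1^2)$ is invariant under the stabilizer of the set $\{1,2\}$. Hence there are integers $a,b,c$ such that $\lk_{ij}(x_1^2)$ is $a$, $b$ or $c$ according as $\{i,j\}$ meets $\{1,2\}$ in two, one or no points. By \eqref{Eq:conjugation}, the same description holds for $\theta(g\sigma_1^2g^{-1})$, with the pair $\bar g\{1,2\}$ in place of $\{1,2\}$. Since $e(x_1^2) = 2s$, we have
\begin{equation}\label{Eq:s}
s = a + 2(n-2)b + \tbinom{n-2}{2}c.
\end{equation}
As $\pi_1$ fixes $3$ and $4$, equation \eqref{Eq:cocycle} shows that $c = 2C(x_1)_{34}$ is even. But $s$ is odd, being coprime to $N$, so $a$ is odd. In particular $a \neq c$.

The braid $\sigma_1^2$ commutes with $\sigma_2\sigma_1^2\sigma_2 = (\sigma_2\sigma_1^2\sigma_2^{-1})\,\sigma_2^2$. The two factors here are conjugates of $\sigma_1^2$ belonging to the pairs $\{1,3\}$ and $\{2,3\}$, so
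\[
v(x_1^2) = (b,b,c), \qquad v(x_2x_1^2x_2) = (b,c,b) + (a,b,b).
\]
By Proposition~\ref{Prop:commuting},
\[
0 = \det \begin{pmatrix} 1 & 1 & 1 \\ b & b & c \\ a+b & b+c & 2b \end{pmatrix} = (a-c)(c-b),
\]
and therefore $b = c$.

Consider the subgroup of pure braids whose linking numbers are all congruent to one another modulo $a-c$. It contains $z$, and since $b=c$ it contains every $\theta(g\sigma_1^2g^{-1})$. It thus contains $\theta(\PB_n)\langle z \rangle$, which is all of $\PB_n$ by \eqref{Eq:product} and Step~2. But $\sigma_1^2$ has both $1$ and $0$ among its linking numbers, so $a - c = \pm 1$. Now \eqref{Eq:s} reads
\[
s = (a-c) + \tbinom{n}{2} c = \pm 1 + \tfrac{c}{2} N.
\]
Since $c$ is even, $s \equiv \pm 1 \pmod N$. This proves Lemma~\ref{Lem:isomorphism}.

\medskip

We turn to Lemma~\ref{Lem:quotients}. Let $f \colon H_r \to F$ be a surjection onto a finite group. By the Chinese remainder theorem, there is an integer $m$ coprime to $|F|$ with $rm \equiv s \pmod N$. Every element of $F$ is an $m$th power, and $H_{rm}$ contains the $m$th power of every element of $H_r$, so $f(H_{rm}) = F$. As $H_{rm} \cong H_s$ by \eqref{Eq:transvection}, the lemma follows.

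Each $H_r$ has finite index in $\B_n$, and so is finitely presented and residually finite. By Lemma~\ref{Lem:quotients}, they all have the same finite quotients as $H_1 = \B_n$. By Lemma~\ref{Lem:isomorphism}, they fall into exactly $\varphi(N)/2$ isomorphism classes. There are at least two, since $2n-1$ is coprime to $N$ and $1 < 2n-1 < N-1$ for $n \geq 4$. \qed

\section{}\label{Sec:remarks}

\noindent The proof gives one explicit example for each $n \geq 4$: the braids with exponent sum divisible by $2n-1$ form a group with the finite quotients of $\B_n$ which is not isomorphic to $\B_n$. For $n=4$ this is $H_7 \cong H_5$.

The group $G_{n,r}$ of \cite{NB2026} is obtained from $\B_n$ by adjoining a central element $u$ with $u^r = z$. If $rs = 1 + kN$, then $\sigma_i \mapsto \sigma_i z^k$, $u \mapsto z^s$ defines a homomorphism $G_{n,r} \to \B_n$. It is injective on $\langle u \rangle$ and induces an isomorphism $G_{n,r}/\langle u \rangle \to \B_n/\langle z \rangle$, so it is injective. By \eqref{Eq:transvection}, its image is $H_{rs}\langle z^s \rangle = H_s$. Thus $G_{n,r} \cong H_s$, and our two lemmas are equivalent to the two lemmas of \cite{NB2026}. The statements are his, and only the proofs are new.

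Several ingredients have earlier sources. For $r=1$, the maps \eqref{Eq:transvection} are the transvections that appear in \cite{Bell2006}. Passing to subgroups of suitably coprime index is a familiar device in the study of genus and cancellation: it underlies Baumslag's metacyclic examples \cite{Baumslag1974}, and was used systematically by Witbooi \cite{Witbooi2001} for groups with finite commutator subgroup. For $n \neq 4, 6$, the conclusion of Step~2 also follows from Artin's classification \cite{Artin1947} of the transitive homomorphisms $\B_n \to S_n$; the weights in Step~1 let us avoid that theorem and its exceptional cases. The closest precedent for Step~3 is a lemma of Orevkov \cite[Lemma~2.1]{Orevkov2015}. Using the representation theory of the alternating group, he shows for $n \geq 5$ that an automorphism of $[\B_n,\B_n]$ which preserves permutations also preserves linking numbers up to a common sign. Our determinant takes the place of the representation theory, and applies to $n=4$ as well.

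\end{document}
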